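\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[A short proof of higher order $\Sc^p$-differentiability]
{A short proof of the higher order $\Sc^p$-differentiability of operator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A55, 47B10, 47B49}
\keywords{Operator functions, Schatten classes, multiple operator integrals}

\begin{abstract}
Let $1<p<\infty$ and let $A,K$ be selfadjoint operators with $K$ in the Schatten class $\Sc^p$. Coine proved that $t\mapsto f(A+tK)-f(A)$ has $n$ derivatives in $\Sc^p$ as soon as $f$ has $n$ bounded derivatives, even if $f^{(n)}$ is discontinuous. We give a short proof of this theorem, based on the fact that the divided difference $f^{[n]}$ becomes continuous once one of its variables is frozen. The multilinear $\Sc^p$-estimate that is needed is deduced from the first order Lipschitz estimate by cutting the spectrum in two. Neither the case $n=1$ of the theorem nor the Potapov--Skripka--Sukochev inequality is used.
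\end{abstract}

\maketitle

\section{Introduction}

Fix a separable Hilbert space $\Hc$ and $1<p<\infty$, and write $\Sc^p$ for the corresponding Schatten class. Take a selfadjoint operator $A$, bounded or not, a selfadjoint $K\in\Sc^p$ and a Lipschitz function $f:\R\to\C$. By a theorem of Potapov and Sukochev \cite{PS},
\[
\varphi(t)=f(A+tK)-f(A),\qquad t\in\R,
\]
takes its values in $\Sc^p$. This note concerns the higher derivatives of $\varphi$.

Derivatives of operator functions have been expressed by operator integrals since the work of Daletskii and Krein \cite{DK}; see \cite{Pel,ACDS} for higher orders and for $f$ in Besov or Wiener classes. In $\Sc^p$ much less regularity is required. Kissin, Potapov, Shulman and Sukochev \cite{KPSS} showed that $\varphi'$ exists whenever $f'$ exists everywhere and is bounded. Higher derivatives were obtained for $f\in C^n(\R)$ with bounded derivatives in \cite{CLSS} when $p=2$ and in \cite{LMS} for all $p$; see \cite{CCGP} for noncommutative $L^p$-spaces.

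Coine \cite{Co} removed the continuity assumption on $f^{(n)}$. He proved that if $f$ is $n$-times differentiable, and either $f',\dots,f^{(n)}$ are bounded or $A$ and $f^{(n)}$ are bounded, then $\varphi$ is $n$-times differentiable in $\Sc^p$ and
\begin{equation}\label{main}
\frac1{k!}\varphi^{(k)}(t)=\Gamma^{A+tK,\dots,A+tK}(f^{[k]})(K,\dots,K),\qquad 1\le k\le n,\quad t\in\R,
\end{equation}
where $\Gamma$ denotes a multiple operator integral. His proof starts from the theorem of \cite{KPSS} and the multilinear inequality of Potapov, Skripka and Sukochev \cite{PSS}. It reduces to bounded $A$, then to directions $K=i[A,Y]+Z$ with $Z$ commuting with $A$, replaces the line $A+tK$ by the curve $e^{-itY}(A+tZ)e^{itY}$, and ends with a case by case analysis of commutator terms. The later unitary analogue \cite{Co2} relies on this theorem, of which we know no other proof.

We reprove the theorem (Theorem \ref{Main}) without these reductions and without using \cite{KPSS} or \cite{PSS}. There are two ingredients.
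\begin{enumerate}
\item The difference quotients of $\varphi^{(n-1)}$ at $0$ are sums of integrals of $f^{[n]}$ in which at least one of the $n+1$ operators is $A$, and so does not depend on $t$. When the corresponding variable is frozen, $f^{[n]}$ is continuous in the others (Lemma \ref{Frozen}). We can therefore pass to the limit by weak convergence of measures in the moving variables and by dominated convergence in the fixed ones (Lemma \ref{Cont}).
\item The only estimate needed is from $\Sc^p\times\dots\times\Sc^p$ to $\Sc^p$. These exponents leave enough room for an induction on $n$ in which the spectrum is cut at a median (Proposition \ref{Bound}).
\end{enumerate}
Apart from the construction of operator integrals and textbook facts, we quote only the first order Lipschitz estimate and the Birman--Solomyak formula (Theorem \ref{First}), which are already needed to see that $\varphi(t)\in\Sc^p$. The same argument gives the continuity of $\varphi^{(n)}$ for $f\in C^n(\R)$, which has a separate proof in \cite{Co}. We do not reprove the application in \cite[Proposition 3.3]{Co} to Taylor remainders with $K\in\Sc^{np}$, which uses the sharp exponents of \cite{PSS}.

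Several ideas are borrowed. Telescoping by a perturbation formula is the usual scheme, followed in \cite{Pel,CLSS,LMS,Co}. For jointly continuous symbols, Lemma \ref{Cont} is in \cite{CLSS}. Separate continuity of $f^{[1]}$ plays a related role in \cite{AP}, for differentiation of operator Lipschitz functions in the strong operator topology. Inserting a node in a divided difference, as in \eqref{node}, is a basic step in \cite{PSS,CR}. The cut at a median is modelled on the Christ--Kiselev lemma \cite{CK}, and Nazarov and Peller \cite{NP} partition spectra by mass to estimate double operator integrals.

Inner products are linear in the first variable. We write $E^A$ for the spectral measure of $A$, $\mu^A_{u,v}$ for the complex measure $\langle E^A(\cdot)u,v\rangle$, and $(A)^j$ for $A$ repeated $j$ times. For selfadjoint operators, $A_m\to A$ means that $g(A_m)\to g(A)$ strongly for every bounded continuous $g$ on $\R$. This holds if $A_m=A+t_mK$ with $K$ bounded and $t_m\to0$, since the resolvents converge \cite[Theorem VIII.20]{RS}. It also holds if $A_m=\rho_m(A)$, where the $\rho_m$ are real simple functions tending pointwise to the identity. Thus every $A$ is a limit of operators with finite spectrum.

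\section{Multiple operator integration}

\subsection{Operator integrals and their dependence on the operators}

Let $n\ge1$, let $A_0,\dots,A_n$ be selfadjoint, and let $\lambda_j$ be a finite measure with the same null sets as $E^{A_j}$. As in \cite{Co}, we use the construction of \cite{Pav,CLS}. It assigns to $\phi\in L^\infty(\lambda_0\otimes\dots\otimes\lambda_n)$ an $n$-linear map $\Gamma^{A_0,\dots,A_n}(\phi):(\Sc^2)^n\to\Sc^2$ of norm at most $\|\phi\|_\infty$. The assignment is linear and $w^*$-continuous, and
\[
\Gamma^{A_0,\dots,A_n}(g_0\otimes\dots\otimes g_n)(X_1,\dots,X_n)=g_0(A_0)X_1g_1(A_1)\cdots X_ng_n(A_n).
\]
For $n=1$ it is the usual double operator integral, a $*$-representation on the Hilbert space $\Sc^2$.

On rank one operators everything reduces to scalar integrals. Let $u_0,v_0,\dots,u_n,v_n\in\Hc$, and put
\begin{equation}\label{rankone}
X_j=\langle\,\cdot\,,v_j\rangle u_{j-1},\qquad \mu_j=\mu^{A_j}_{u_j,v_j}.
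\end{equation}
Then $W=\Gamma^{A_0,\dots,A_n}(\phi)(X_1,\dots,X_n)$ satisfies
\begin{equation}\label{coef}
\langle Wu_n,v_0\rangle=\int\phi\,d(\mu_0\otimes\dots\otimes\mu_n),
\end{equation}
because both sides are $w^*$-continuous in $\phi$ and agree on elementary tensors. Let $\mu=\mu_1\otimes\dots\otimes\mu_{n-1}$ and $\Phi(x,y)=\int\phi(x,z,y)\,d\mu(z)$; for $n=1$ there is no variable $z$ and $\Phi=\phi$. As $u_n$ and $v_0$ are arbitrary, \eqref{coef} shows that $W=\Gamma^{A_0,A_n}(\Phi)(R)$ with $R=\langle\,\cdot\,,v_n\rangle u_0$. Hence $\|W\|_2^2=\langle\Gamma^{A_0,A_n}(|\Phi|^2)(R)v_n,u_0\rangle$, that is,
\begin{equation}\label{norm}
\|W\|_2^2=\int\phi(x,z,y)\overline{\phi(x,z',y)}\;d\mu^{A_0}_{u_0,u_0}(x)\,d\mu(z)\,d\overline{\mu}(z')\,d\mu^{A_n}_{v_n,v_n}(y).
\end{equation}

\begin{lemma}\label{Cont}
Let $J\subset\{0,\dots,n\}$. Let $\phi$ be a bounded Borel function on $\R^{n+1}$ which is jointly continuous in $(x_j)_{j\in J}$ for each value of the other variables. Suppose that $A_{j,m}\to A_j$ for $j\in J$ and $A_{j,m}=A_j$ for $j\notin J$. Then, for $X_1,\dots,X_n$ of finite rank,
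\[
\Gamma^{A_{0,m},\dots,A_{n,m}}(\phi)(X_1,\dots,X_n)\longrightarrow\Gamma^{A_0,\dots,A_n}(\phi)(X_1,\dots,X_n)\quad\text{in }\Sc^2.
\]
\end{lemma}

\begin{proof}
We may take the $X_j$ as in \eqref{rankone}. Call the two sides $W_m$ and $W$, and consider the integrals \eqref{coef} and \eqref{norm} for $W_m$. By polarization, each is a fixed linear combination of integrals against products of positive measures $\mu^{A_{j,m}}_{w,w}$. The factors with $j\in J$ converge weakly, hence so does their product \cite[Theorem 2.8]{Bil}. The integrand is bounded and continuous in the corresponding variables, so the integral over them converges boundedly, for every value of the remaining variables. The remaining measures do not depend on $m$, and dominated convergence gives
\[
\langle W_mu_n,v_0\rangle\to\langle Wu_n,v_0\rangle\quad(u_n,v_0\in\Hc),\qquad \|W_m\|_2\to\|W\|_2.
\]
So $W_m\to W$ weakly in the Hilbert space $\Sc^2$, with convergence of the norms. Therefore $\|W_m-W\|_2\to0$.
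\end{proof}

\subsection{Divided differences and their $\Sc^p$-boundedness}

Put $f^{[0]}=f$. Let $f^{[1]}(x,y)=\frac{f(x)-f(y)}{x-y}$ for $x\ne y$, and let $f^{[1]}(x,x)$ be $f'(x)$ if this exists and $0$ otherwise. For $n$-times differentiable $f$, one defines recursively
\[
f^{[n]}(x,y,z)=\bigl(f^{[n-1]}(\cdot,z)\bigr)^{[1]}(x,y),\qquad x,y\in\R,\ z\in\R^{n-1}.
\]
If $f^{(n)}$ is bounded, Hermite's formula \cite[Chapter 4, (7.12)]{DL} says that $n!f^{[n]}(x_0,\dots,x_n)$ is the mean of $f^{(n)}(\sum s_jx_j)$ over the simplex $\{s_j\ge0,\ \sum s_j=1\}$. So $f^{[n]}$ is symmetric, Borel and bounded, and it is continuous if $f^{(n)}$ is. For $c\in\R$, the recursion also gives
\begin{equation}\label{freeze}
f^{[n]}(x_0,\dots,x_{n-1},c)=f_c^{[n-1]}(x_0,\dots,x_{n-1}),\qquad\text{where } f_c=f^{[1]}(\cdot,c).
\end{equation}

\begin{lemma}\label{Frozen}
Let $f$ be $n$-times differentiable with $f^{(n)}$ bounded. Then $f_c\in C^{n-1}(\R)$ and $\|f_c^{(n-1)}\|_\infty\le\|f^{(n)}\|_\infty$ for every $c\in\R$. Consequently, when any one of its variables is fixed, $f^{[n]}$ is jointly continuous in the others.
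\end{lemma}

\begin{proof}
The derivatives $f',\dots,f^{(n)}$ exist everywhere and are locally bounded. Hence $f_c(x)=\int_0^1f'(c+s(x-c))\,ds$, and we may differentiate under the integral sign:
\[
f_c^{(n-1)}(x)=\int_0^1s^{n-1}f^{(n)}(c+s(x-c))\,ds.
\]
This gives the bound. The function $w=(f^{(n-1)})_c$ is continuous on $\R$, since $f^{(n-1)}$ is differentiable, and $s\mapsto s\,w(c+s(x-c))$ has derivative $f^{(n)}(c+s(x-c))$. Integrating by parts,
\[
f_c^{(n-1)}(x)=w(x)-(n-1)\int_0^1s^{n-1}w(c+s(x-c))\,ds,
\]
which is continuous in $x$. The last assertion follows from \eqref{freeze} and symmetry.
\end{proof}

Here is the first order result that we quote. Part (i) is \cite[Theorem 7]{PS}. Given (i), part (ii) is the Birman--Solomyak formula; see \cite{BS} or \cite[Theorem 7.4]{dPWS}.

\begin{theorem}\label{First}
Let $1<p<\infty$, let $h:\R\to\C$ be Lipschitz, and let $A,B$ be selfadjoint.
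\begin{enumerate}
\item[(i)] $\Gamma^{B,A}(h^{[1]})$ is bounded on $\Sc^p$, with norm at most $c_p\Lip(h)$, where $c_p$ depends only on $p$.
\item[(ii)] If $B=A+K$ with $K\in\Sc^p$, then $h(B)-h(A)=\Gamma^{B,A}(h^{[1]})(K)$.
\end{enumerate}
\end{theorem}

The convention on the diagonal does not matter here. The diagonal contributes the map $X\mapsto\sum_xh^{[1]}(x,x)E^B(\{x\})XE^A(\{x\})$, which has norm at most $\Lip(h)$ on $\Sc^p$ and vanishes at $X=B-A$.

The next estimate is deduced from \cite{PSS} in \cite[Theorem 2.7]{Co}. We derive it from (i).

\begin{proposition}\label{Bound}
Let $1<p<\infty$ and $n\ge1$. There is a constant $c_{p,n}$ such that
\begin{equation}\label{bound}
\|\Gamma^{A_0,\dots,A_n}(f^{[n]})(X_1,\dots,X_n)\|_p\le c_{p,n}\|f^{(n)}\|_\infty\|X_1\|_p\cdots\|X_n\|_p
\end{equation}
for all $n$-times differentiable $f$ with $f^{(n)}$ bounded, all selfadjoint $A_j$ and all finite rank $X_j$.
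\end{proposition}

\begin{proof}
We use induction on $n$, for all $p$ at once. The case $n=1$ is Theorem \ref{First}(i). Let $n\ge2$ and $\|f^{(n)}\|_\infty\le1$. By Lemmas \ref{Cont} and \ref{Frozen} and the lower semicontinuity of $\|\cdot\|_p$, inequality \eqref{bound} survives a limit in any one $A_j$. Approximating the $A_j$ one at a time, we may thus assume that they have finite spectra. All operator integrals are then finite sums
\[
\sum\phi(x_0,\dots,x_n)E^{A_0}(\{x_0\})X_1E^{A_1}(\{x_1\})\cdots X_nE^{A_n}(\{x_n\}).
\]

Put $q=\max(p,2)$, so that $p\le q<2p$. For mutually orthogonal projections $P,P'$ we have
\begin{equation}\label{elem}
\|XY\|_p\le\|X\|_q\|Y\|_q,\qquad \|PX\|_q^q+\|P'X\|_q^q\le\|X\|_q^q.
\end{equation}
The first inequality follows from H\"older's. The second is the pinching inequality for $XX^*$ in $\Sc^{q/2}$; by taking adjoints, it also holds with the projections on the right. Let $M$ be the supremum of $\|W\|_p$ over all
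\[
W=\Gamma^{A_0,\dots,A_n}(f^{[n]})(X_1,\dots,X_n),\qquad X_j\text{ of finite rank},\quad\|X_j\|_q\le1.
\]
It is finite by \eqref{elem}. Since $\|\cdot\|_q\le\|\cdot\|_p$, it suffices to bound $M$ in terms of $p$ and $n$.

Fix such a $W$. Let $c$ be the least point of $\sigma(A_0)$ with $\|E^{A_0}((c,\infty))X_1\|_q^q\le\frac12$. Let $P_-,P_0,P_+$ be the spectral projections of $A_0$ for $(-\infty,c)$, $\{c\}$, $(c,\infty)$, and define $Q_\pm$ in the same way for $A_n$. By minimality, either $P_-=0$ or $\|(1-P_-)X_1\|_q^q>\frac12$. So \eqref{elem} gives $\|P_\pm X_1\|_q^q\le\frac12$ for both signs.

\emph{The two diagonal blocks.} The operator $P_\pm WQ_\pm$ is obtained from $W$ by replacing $X_1$ with $P_\pm X_1$ and $X_n$ with $X_nQ_\pm$. Its norm in $\Sc^p$ is therefore at most $2^{-1/q}M\|X_nQ_\pm\|_q$. By orthogonality of the blocks, H\"older's inequality for two numbers, and \eqref{elem},
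\begin{equation}\label{diag}
\Bigl\|\sum_\pm P_\pm WQ_\pm\Bigr\|_p\le2^{-1/q}M\Bigl(\sum_\pm\|X_nQ_\pm\|_q^p\Bigr)^{1/p}\le2^{1/p-2/q}M.
\end{equation}

\emph{The other blocks.} Write the variables as $(x,z,y)$ with $z\in\R^{n-1}$. For $G=f^{[n-1]}(\cdot,z)$ and $x\ne y$, dividing $G(x)-G(y)=(G(x)-G(c))+(G(c)-G(y))$ by $x-y$ gives
\begin{equation}\label{node}
f^{[n]}(x,z,y)=f^{[n]}(c,z,y)+\frac{x-c}{x-y}\bigl(f^{[n]}(x,z,c)-f^{[n]}(c,z,y)\bigr).
\end{equation}
By \eqref{freeze}, the sums with symbols $f^{[n]}(x,z,c)$ and $f^{[n]}(c,z,y)$ are, respectively,
\begin{align*}
U&=\Gamma^{A_0,\dots,A_{n-1}}(f_c^{[n-1]})(X_1,\dots,X_{n-1})\,X_n,\\
V&=X_1\,\Gamma^{A_1,\dots,A_n}(f_c^{[n-1]})(X_2,\dots,X_n).
\end{align*}
The induction hypothesis for the exponent $q$, Lemma \ref{Frozen} and \eqref{elem} give $\|U\|_p,\|V\|_p\le c_{q,n-1}$. Let $h_+=\max(\cdot,c)$ and $h_-=\min(\cdot,c)$. The fraction in \eqref{node} equals $h_+^{[1]}(x,y)$ if $x>c\ge y$, and $h_-^{[1]}(x,y)$ if $x<c\le y$. Hence
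\[
P_\pm W(1-Q_\pm)=P_\pm\Bigl(V+\Gamma^{A_0,A_n}(h_\pm^{[1]})(U-V)\Bigr)(1-Q_\pm),\qquad P_0W=P_0V.
\]
By Theorem \ref{First}(i), the $\Sc^p$-norms of these three blocks add up to at most $(3+4c_p)c_{q,n-1}$.

The five blocks sum to $W$. Using \eqref{diag} and taking the supremum over $W$, we get
\[
M\le2^{1/p-2/q}M+(3+4c_p)c_{q,n-1}.
\]
Since $M<\infty$ and $2^{1/p-2/q}<1$, this bounds $M$ as required.
\end{proof}

From now on, $\Gamma^{A_0,\dots,A_n}(f^{[n]})$ also denotes the continuous extension to $(\Sc^p)^n$.

\subsection{Higher order perturbation formula}

The following identity is \cite[Proposition 2.8]{Co}. Once the passive variables are integrated out, it becomes the first order formula.

\begin{proposition}\label{Pert}
Let $1<p<\infty$, $n\ge2$ and $0\le j\le n-1$. Let $f$ be $n$-times differentiable with $f^{(n-1)}$ and $f^{(n)}$ bounded. Let $A_0,\dots,A_{n-1}$ be selfadjoint and $B=A_j+K$ with $K=K^*\in\Sc^p$. Then, for $X_1,\dots,X_{n-1}\in\Sc^p$,
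\begin{multline*}
\bigl(\Gamma^{A_0,\dots,A_{j-1},B,A_{j+1},\dots,A_{n-1}}(f^{[n-1]})-\Gamma^{A_0,\dots,A_{n-1}}(f^{[n-1]})\bigr)(X_1,\dots,X_{n-1})\\
=\Gamma^{A_0,\dots,A_{j-1},B,A_j,\dots,A_{n-1}}(f^{[n]})(X_1,\dots,X_j,K,X_{j+1},\dots,X_{n-1}).
\end{multline*}
\end{proposition}

\begin{proof}
By Proposition \ref{Bound} we may take the $X_i$ of rank one, with the notation \eqref{rankone}. Let $L$ be the left-hand side. Let $T(Y)$ be the right-hand side with the argument $K$ replaced by $Y\in\Sc^p$, the operator $B$ being unchanged. Put $\nu=\bigotimes_{0\le i\le n-1,\,i\ne j}\mu_i$ and $h(x)=\int f^{[n-1]}(x,z)\,d\nu(z)$. Then
\[
h^{[1]}(x,y)=\int f^{[n]}(x,y,z)\,d\nu(z),
\]
the case $x=y$ following by dominated convergence. In particular $h$ is Lipschitz. Formula \eqref{coef} and Fubini's theorem give
\begin{align*}
\langle Lu_{n-1},v_0\rangle&=\langle(h(B)-h(A_j))u_j,v_j\rangle,\\
\langle T(Y)u_{n-1},v_0\rangle&=\langle\Gamma^{B,A_j}(h^{[1]})(Y)u_j,v_j\rangle.
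\end{align*}
Indeed, for $Y=\langle\,\cdot\,,b\rangle a$ both sides of the second line equal $\int h^{[1]}\,d(\mu^B_{a,v_j}\otimes\mu^{A_j}_{u_j,b})$, and both are linear and continuous in $Y\in\Sc^p$. For $Y=K$ the two lines coincide by Theorem \ref{First}(ii). As $u_{n-1}$ and $v_0$ are arbitrary, $L=T(K)$.
\end{proof}

\section{Differentiability of $t\mapsto f(A+tK)-f(A)$ in $\Sc^p$}

\subsection{Statement of the main result}

The statement below contains Theorems 3.1 and 3.2 and Proposition 3.4 of \cite{Co}.

\begin{theorem}\label{Main}
Let $1<p<\infty$ and $n\ge1$. Let $A$ be selfadjoint, $K=K^*\in\Sc^p$, and let $f:\R\to\C$ be $n$-times differentiable. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f',\dots,f^{(n)}$ are bounded;
\item[(b)] $A$ is bounded and $f^{(n)}$ is locally bounded.
\end{enumerate}
Then $\varphi(t)=f(A+tK)-f(A)$ defines an $n$-times differentiable map $\R\to\Sc^p$, whose derivatives are given by \eqref{main}. For $1\le k\le n$, the map $\varphi^{(k)}$ is bounded on bounded intervals, and on all of $\R$ if $f^{(k)}$ is bounded. If $f^{(n)}$ is continuous, so is $\varphi^{(n)}$.
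\end{theorem}

\subsection{An auxiliary lemma}

\begin{lemma}\label{Limit}
Let $p,A,K$ be as above, and let $f$ be $k$-times differentiable with $f^{(k)}$ bounded, $k\ge1$. For $1\le j\le k$ put $T_t=\Gamma^{(A+tK)^j,(A)^{k+1-j}}(f^{[k]})$. Then $T_t(X)\to T_0(X)$ in $\Sc^p$ as $t\to0$, for every $X\in(\Sc^p)^k$. If $f^{(k)}$ is continuous, this also holds for $j=k+1$.
\end{lemma}

\begin{proof}
By Proposition \ref{Bound}, the maps $T_t:(\Sc^r)^k\to\Sc^r$ are bounded uniformly in $t$ for each $1<r<\infty$. So we may assume that the entries of $X$ have finite rank. The symbol $f^{[k]}$ is continuous in its first $j$ variables, by Lemma \ref{Frozen} if $j\le k$ and by continuity of $f^{(k)}$ if $j=k+1$. Lemma \ref{Cont} shows that $D_t=T_t(X)-T_0(X)$ tends to $0$ in $\Sc^2$. This settles the case $p\ge2$. If $p<2$, choose $1<r<p$. Then $\|D_t\|_r$ is bounded, and
\[
\|D_t\|_p\le\|D_t\|_r^{1-\theta}\|D_t\|_2^\theta\to0,\qquad\text{where }\tfrac1p=\tfrac{1-\theta}r+\tfrac\theta2.\qedhere
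\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (a). Put $\psi_0=\varphi$, and let $\psi_k(t)$ be the right-hand side of \eqref{main} for $1\le k\le n$. We must show that $\psi_{k-1}'=k\psi_k$. It is enough to do so at $0$, since $A$ can be replaced by $A+t_0K$. Change the $k$ copies of $A$ in $\psi_{k-1}(0)$ into $A+tK$ one at a time, from left to right. Proposition \ref{Pert}, or Theorem \ref{First}(ii) if $k=1$, gives
\[
\frac{\psi_{k-1}(t)-\psi_{k-1}(0)}t=\sum_{j=1}^k\Gamma^{(A+tK)^j,(A)^{k+1-j}}(f^{[k]})(K,\dots,K).
\]
By Lemma \ref{Limit}, each of the $k$ terms tends to $\psi_k(0)$ in $\Sc^p$. This proves \eqref{main}. The derivatives are bounded by Proposition \ref{Bound}. If $f^{(n)}$ is continuous, so is $\psi_n$, by the last part of Lemma \ref{Limit}.

Assume (b), and let $R>0$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on a neighbourhood of $\{|x|\le\|A\|+R\|K\|\}$. Then $\chi f$ satisfies (a), and replacing $f$ by $\chi f$ changes neither $\varphi(t)$ nor the operator integrals in \eqref{main} for $|t|<R$. As $R$ is arbitrary, all the local assertions follow. Finally, if $f^{(k)}$ is bounded, \eqref{main} and Proposition \ref{Bound} give $\|\varphi^{(k)}(t)\|_p\le k!\,c_{p,k}\|f^{(k)}\|_\infty\|K\|_p^k$ for every $t\in\R$.
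\end{proof}

\end{document}
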